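\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks, colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newenvironment{remark}{\begin{rmk} \pushQED{\qed}}{\popQED \end{rmk}}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\rU}{\mathrm{U}}
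\newcommand{\re}{\mathrm{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the character coincidence]{A short proof of the character coincidence between types B and BC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and VandeBogert constructed Schur modules for the type B quadric hypersurface ring from a quotient of an enveloping algebra. They proved that this quotient is an irreducible representation of an odd orthogonal Lie algebra with the character of an orthosymplectic symmetric algebra. We give a short proof of their theorem. A single quadric acts locally nilpotently on the quotient, and this removes a pole from its character. The Casimir argument for the Weyl character formula then yields the character and the irreducibility together.
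\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns a family of infinite-dimensional representations of odd orthogonal Lie algebras, introduced by Sam and VandeBogert \cite{SV1} for applications in commutative algebra. The groups $\bO(2m+1)$ (type B) and $\Sp\bO(2m|1)$ (type BC) have isomorphic character rings, a fact that goes back to \cite{RS}. The symmetric powers of $\bC^{2m|1}$ correspond to the graded pieces of the quadric hypersurface ring, which suggests that this ring has Schur modules of its own. The main theorem of \cite{SV1} constructs them, and they are used in \cite{SV2} to build pure free resolutions. Our purpose is to prove that theorem from textbook material.

\begin{thm}[Sam--VandeBogert]
Let $V$ be a complex orthogonal space of dimension $2m+1$, let $q \in S^2(V)$ be its quadric, and put $A \coloneqq S^\bullet(V)/(q)$. Let $E = \bC^n$ with $n>0$. The $\bO(V) \times \GL(E)$-equivariant $\rU(\fg_{V,E})$-module $Z_{V,E}$ defined below has the following properties.
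\begin{enumerate}
\item The action of $\fg_{V,E}$ extends to $\fso(2m+2n+1)$, making $Z_{V,E}$ an irreducible quotient of a parabolic Verma module.
\item For every $\lambda \in \bZ^n$, the $\GL(E)$-weight space of weight $\lambda$ satisfies
\[
(Z_{V,E})_\lambda \cong A_{\lambda_1} \otimes \cdots \otimes A_{\lambda_n}
\]
as a representation of $\bO(V)$.
\item The character of $Z_{V,E}$ under $\bO(V) \times \GL(E)$ equals the character of $S^\bullet(\bC^{2m|1} \otimes E)$ under $\Sp\bO(2m|1) \times \GL(E)$.
\end{enumerate}
\end{thm}

Here is the construction from \cite{SV1}. Write $\beta$ for the bilinear form on $V$ and choose an orthonormal basis $v_1,\dots,v_{2m+1}$. Define a Lie algebra by
\[
\fg_{V,E} \coloneqq (V \otimes E) \oplus \bigwedge^2 E, \qquad [v \otimes e, v' \otimes e'] = \beta(v,v')\, e \wedge e',
\]
with $\bigwedge^2 E$ central. In its enveloping algebra, the elements
\[
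q_e \coloneqq \sum_{a=1}^{2m+1} (v_a \otimes e)^2 \qquad (e \in E)
\]
span a copy of $S^2 E$. They generate a left ideal $I$, and $Z_{V,E} \coloneqq \rU(\fg_{V,E})/I$. This is visibly a functor of $E$. The ``good functorial properties'' in the statement of \cite{SV1} are those that come from this presentation as a $\rU(\fg_{V,E})$-module. We work with the same module, so they are retained.

The proof in \cite{SV1} uses a theorem of Boe \cite{Boe} to show that $I$ is a submodule of a parabolic Verma module. It then traps the character of $Z_{V,E}$ between two bounds. Closing the gap requires a Howe duality for $\Sp\bO(2m|1)$ and the homology of orthosymplectic Littlewood complexes, which is computed from modification rules, Borel--Weil--Bott, and resolutions of determinantal ideals.

Our proof has three steps. First, one commutator calculation shows that $I$ is a submodule. Second, $q_{e_1}$ acts locally nilpotently on any quotient $Y$ of $Z_{V,E}$. Consequently the character of $Y$ has no pole at $t_1=1$, where $t_1$ records the degree in the first basis vector $e_1$ of $E$. Since $\dim V$ is odd, the Weyl denominator has a factor $1-t_1$, so the numerator of the character must vanish there. Third, the Casimir operator confines the numerator to a sphere, and on a sphere this vanishing amounts to anti-invariance under a reflection. With this one extra symmetry, the numerator is forced to be the Weyl denominator of type $\mathrm{C}_n \times \mathrm{B}_m$. Thus all nonzero quotients of $Z_{V,E}$ have the same character, given by an explicit product, and the theorem follows.

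The third step is modeled on the proof of the Weyl character formula due to Bernstein, Gelfand and Gelfand \cite{BGG} and Kac \cite[\S 10.4]{Kac}, and the idea of deducing irreducibility by treating all quotients at once is also found in \cite[\S 10.4]{Kac}. In that proof every reflection comes from a locally finite action of $\mathfrak{sl}_2$. No such action is available for the extra reflection here, and the second step takes its place. For non-integral highest weights that are regular and dominant, as ours is, there is a general theory of characters and maximal submodules \cite{Jan, GJ, KW} from which the theorem could also be extracted. It relies on much more of the structure of category $\mathcal{O}$, and we use none of it.

We also mention two related papers. Gorelik and Kac \cite{GK} study the poles of highest weight characters along root hyperplanes. Kapranov and Serganova \cite{KS} give an explicit resolution of the module in the case $\dim V = 1$, allowing $E$ to be a superspace. Finally, the homological results of \cite{SV1} have an interest of their own, and our argument bypasses them without reproving them.

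\medskip
\noindent {\bf Organization. }
In \S\ref{sec:prelim} we state the three standard facts about characters that we need. In \S\ref{sec:module} we make $Z_{V,E}$ into a highest weight module, and in \S\ref{sec:char} we compute its character and prove the theorem. In \S\ref{sec:loose} we recover its decomposition under $\bO(V) \times \fso(2n)$ and comment on even-dimensional $V$.

\section{Preliminaries} \label{sec:prelim}

\subsection{Characters of highest weight modules}

Let $\Phi$ be a reduced root system with positive roots $\Phi^+$, half-sum of positive roots $\rho_\Phi$, and Weyl group $W_\Phi$. The \defi{Weyl denominator formula} \cite[\S 10.4]{Kac} is the identity
\begin{equation} \label{eqn:denom}
D_\Phi \coloneqq \re^{\rho_\Phi} \prod_{\alpha \in \Phi^+} (1-\re^{-\alpha}) = \sum_{w \in W_\Phi} \det(w)\, \re^{w \rho_\Phi}.
\end{equation}
A formal sum $F = \sum_\nu c_\nu \re^\nu$ is \defi{anti-invariant} under $w$ if $c_{w\nu} = \det(w) c_\nu$ for all $\nu$. For example, $D_\Phi$ is anti-invariant under all of $W_\Phi$.

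Now suppose that $\Phi$ is the root system of a complex simple Lie algebra, and write $\ch Y = \sum_\mu (\dim Y_\mu) \re^\mu$ for the character of a weight module $Y$. The Verma module of highest weight $\mu$ has character $\re^{\mu+\rho_\Phi}/D_\Phi$, and the quadratic Casimir element acts on it by $|\mu+\rho_\Phi|^2 - |\rho_\Phi|^2$. Expanding a character in terms of Verma characters gives the following \cite[Proposition 9.8]{Kac}.

\begin{proposition} \label{prop:casimir}
Let $Y$ be a nonzero module generated by a highest weight vector of weight $\zeta$, and write $D_\Phi \cdot \ch Y = \sum_\nu c_\nu \re^\nu$. Then $c_{\zeta+\rho_\Phi} = 1$. If $c_\nu \ne 0$, then $\nu - (\zeta+\rho_\Phi)$ lies in the root lattice and $|\nu|^2 = |\zeta+\rho_\Phi|^2$.
\end{proposition}

\subsection{Hilbert series}

We use the multigraded Hilbert--Serre theorem \cite[Theorem 8.20]{MS}.

\begin{proposition} \label{prop:hilbert}
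Let $B$ be a polynomial ring graded by a lattice, whose variables have degrees $\mu_1,\dots,\mu_r$ lying in an open half-space. If $N$ is a finitely generated graded $B$-module, then $\prod_{k=1}^r (1-\re^{\mu_k}) \cdot \sum_\mu (\dim N_\mu)\re^\mu$ is a Laurent polynomial.
\end{proposition}

\section{The highest weight module $Z_{V,E}$} \label{sec:module}

\subsection{The action of $\fso(2m+2n+1)$}

Our setup is that of \cite[\S 6.1]{SV1}. Give $\bE \coloneqq E^* \oplus V \oplus E$ the symmetric form, again called $\beta$, which is the orthogonal sum of the form on $V$ and the hyperbolic form on $E^* \oplus E$. Identify $\fg \coloneqq \fso(\bE)$ with $\bigwedge^2 \bE$, so that
\[
(z \wedge z') z'' = \beta(z',z'') z - \beta(z,z'') z', \qquad [X, z \wedge z'] = Xz \wedge z' + z \wedge Xz'.
\]
Placing $E^*, V, E$ in degrees $-1,0,1$ gives a grading $\fg = \fg_{-2} \oplus \cdots \oplus \fg_2$ with $\fg_0 = \fgl(E) \times \fso(V)$ and $\fg_{\pm 2} = [\fg_{\pm 1}, \fg_{\pm 1}]$. For $e \in E$ and $f \in E^*$, the element $e \wedge f \in \fgl(E)$ has trace $f(e)$. We identify $\fg_{V,E}$ with $\fg_{>0}$ by $v \otimes e \mapsto e \wedge v$ and $e \wedge e' \mapsto e' \wedge e$.

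Let $\fp = \fg_{\le 0}$. Let $\bC\one$ be the $\fp$-module on which $\fg_{<0}$ and $\fso(V)$ act by zero and $\fgl(E)$ acts by $(m-\frac12)\tr$, and form the \defi{parabolic Verma module}
\[
M \coloneqq \rU(\fg) \otimes_{\rU(\fp)} \bC\one.
\]
By PBW, the map $P \mapsto P\one$ identifies $\rU(\fg_{V,E})$ with $M$. The action of $\fg_0$ on $M$ is then the derivative of the natural action of $\bO(V) \times \GL(E)$, shifted by $(m-\frac12)\tr$. Actions of this group always mean the natural, unshifted ones.

\begin{proposition} \label{prop:sub}
The subspace $I\one$ is a proper $\fg$-submodule of $M$.
\end{proposition}

\begin{proof}
Fix $e \in E$ and put $x_a = e \wedge v_a$, so that $q_e = \sum_a x_a^2$. The space $\fg_{-1}$ is spanned by the elements $\xi = v_b \wedge f$ with $f \in E^*$, and we have
\[
[\xi, x_a] = f(e)\, v_b \wedge v_a - \delta_{ab}\, e \wedge f, \qquad [[\xi,x_a],x_a] = f(e)(1 - 2\delta_{ab})\, x_b.
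\]
Since $\xi\one = 0$, it follows that
\[
\xi q_e \one = \sum_{a=1}^{2m+1} \big( [[\xi,x_a],x_a] + 2x_a[\xi,x_a] \big) \one = f(e) \big( (2m-1) - 2(m-\tfrac12) \big) x_b \one = 0.
\]
So the span of the vectors $q_e\one$ is killed by $\fg_{-1}$, and hence by $\fg_{-2}$. It is also stable under $\fg_0$. By PBW, the $\fg$-submodule it generates is therefore $I\one$, which lies in degrees $\ge 2$.
\end{proof}

From now on we regard $Z_{V,E} = M/I\one$ as a $\fg$-module.

\subsection{Weights and roots}

Let $e_1,\dots,e_n$ be the standard basis of $E$, with dual basis $f_1,\dots,f_n$. Choose a basis $u_{-m},\dots,u_m$ of $V$ with $\beta(u_j,u_l) = \delta_{j,-l}$. The elements of $\fg$ that are diagonal in these bases form a Cartan subalgebra. Let $\eps_i$ be the weight of $f_i$, and for $1 \le j \le m$ let $\eta_j$ be the weight of $u_j$. We write weights in the orthonormal coordinates $(\eps_1,\dots,\eps_n \mid \eta_1,\dots,\eta_m)$.

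The root system $\Phi$ of $\fg$ has root lattice $\bZ^{n+m}$, and we take
\[
\Phi^+ = \{\eps_i \pm \eps_k\}_{i<k} \cup \{\eta_j \pm \eta_l\}_{j<l} \cup \{\eta_j\} \cup \{\eps_i\} \cup \{\eps_i \pm \eta_j\}.
\]
Then $\rho \coloneqq \rho_\Phi = (n+m-\frac12, \dots, \frac32, \frac12)$. Every positive root vector lies in $\fg_{<0}$ or in $[\fg_0,\fg_0]$, so $\one$ is a highest weight vector. Its weight is $\zeta = (\frac12-m)(\eps_1+\cdots+\eps_n)$, and so
\begin{equation} \label{eqn:shifted}
\zeta + \rho = (n, \dots, 2, 1 \mid m-\tfrac12, \dots, \tfrac32, \tfrac12).
\end{equation}
This is the half-sum of the positive roots of a second root system $\Psi$, of type $\mathrm{C}_n \times \mathrm{B}_m$:
\[
\Psi^+ = \{\eps_i \pm \eps_k\}_{i<k} \cup \{\eta_j \pm \eta_l\}_{j<l} \cup \{\eta_j\} \cup \{2\eps_i\}.
\]
The group $W_\Psi$ acts by signed permutations on each of the two blocks of coordinates. It is generated by the Weyl group of $\fg_0$ together with the reflection $s$ that negates the first coordinate.

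Put $t_i = \re^{-\eps_i}$ and $y_j = \re^{\eta_j}$. For a quotient $Y$ of $M$, the series
\[
\chi_Y \coloneqq \re^{-\zeta} \ch Y \in \bZ[y_1^{\pm 1},\dots,y_m^{\pm 1}][[t_1,\dots,t_n]]
\]
is the character of $Y$ under the diagonal torus of $\SO(V) \times \GL(E)$.

\section{The character of $Z_{V,E}$} \label{sec:char}

Throughout this section, $Y$ is any nonzero quotient of the $\fg$-module $Z_{V,E}$. We continue to write $\one$ for its generator.

\subsection{Removing a pole}

For $\bd = (d_2,\dots,d_n)$, let $Y^{\bd}$ be the sum of the $\GL(E)$-weight spaces $Y_{(d_1,d_2,\dots,d_n)}$ over all $d_1$. The subalgebra $V \otimes e_1$ of $\fg_{V,E}$ is abelian. Its enveloping algebra is therefore the polynomial ring $S$ on the elements $x_j = u_j \otimes e_1$, for $-m \le j \le m$, and $S$ acts on $Y^\bd$. Let $B \subset S$ be the subring generated by the $x_j$ with $j \ne 0$.

\begin{lemma} \label{lem:finite}
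The $B$-module $Y^\bd$ is finitely generated.
\end{lemma}

\begin{proof}
Each of the elements $u_j \otimes e_i$ ($i \ge 2$) and $e_i \wedge e_k$ ($i<k$) has positive total degree in $e_2,\dots,e_n$. Taking a PBW basis with the $x_j$ on the left, we see that $Y^\bd$ is finitely generated over $S$.

Put $Q = q_{e_1} = x_0^2 + 2\sum_{j=1}^m x_j x_{-j} \in S$. For $v \in V$ and $e \in E$, the commutator
\[
[Q, v \otimes e] = 2 (v \otimes e_1)(e_1 \wedge e)
\]
commutes with $Q$. So the derivation $\ad Q$ of $\rU(\fg_{V,E})$ is nilpotent on a set of algebra generators, and hence is locally nilpotent. As $Q\one = 0$ in $Y$, every $P \in \rU(\fg_{V,E})$ satisfies
\[
Q^r P \one = \big( (\ad Q)^r P \big) \one = 0 \qquad \text{for } r \gg 0.
\]
Thus $Y^\bd$ is a finitely generated module over $S/(Q^r)$ for some $r$. This ring is finite over $B$, because $Q^r$ is monic in $x_0$.
\end{proof}

\subsection{The Weyl numerator}

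Define the \defi{numerator} of $Y$ to be
\[
F \coloneqq D_\Phi \cdot \ch Y = \sum_\nu c_\nu \re^\nu.
\]
By Proposition~\ref{prop:casimir} and \eqref{eqn:shifted}, we have $c_{\zeta+\rho}=1$, and
\begin{equation} \label{eqn:sphere}
c_\nu \ne 0 \quad \Longrightarrow \quad \nu \in \bZ^n \times (\tfrac12 + \bZ)^m \quad \text{and} \quad |\nu|^2 = |\zeta+\rho|^2.
\end{equation}
In particular, $F$ is a Laurent polynomial in the $t_i$ and the $y_j^{1/2}$.

\begin{proposition} \label{prop:anti}
The numerator $F$ is anti-invariant under $W_\Psi$.
\end{proposition}

\begin{proof}
Since $Y$ is a direct sum of finite-dimensional $\fg_0$-modules, $\ch Y$ is invariant under the Weyl group of $\fg_0$, and so $F$ is anti-invariant under this group. It remains to treat $s$.

Separating the factors of $D_\Phi$ that belong to the roots $\eps_1$ and $\eps_1 \pm \eta_j$, we can write
\[
F = (1-t_1) \cdot R \cdot G, \qquad G = \chi_Y \cdot \prod_{j=1}^m (1-t_1y_j)(1-t_1y_j^{-1}),
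\]
where $R$ is a Laurent polynomial in the $t_i$ and the $y_j^{1/2}$. The variables of $B$ have characters $t_1y_j^{\pm1}$. So by Lemma~\ref{lem:finite} and Proposition~\ref{prop:hilbert}, the coefficient in $G$ of each monomial in $t_2,\dots,t_n$ is a Laurent polynomial in the remaining variables. The same then holds for $RG$. Hence $F$ vanishes at $t_1=1$, which says that
\[
\sum_{k \in \bZ} c_{(k,\nu')} = 0
\]
for each choice $\nu'$ of the last $n+m-1$ coordinates. By \eqref{eqn:sphere}, all nonzero terms of this sum have the same value of $k^2$. Therefore $c_{(-k,\nu')} = -c_{(k,\nu')}$ for every $k$, including $k=0$.
\end{proof}

\begin{theorem} \label{thm:char}
Every nonzero quotient $Y$ of the $\fg$-module $Z_{V,E}$ has character
\[
\chi_Y = \prod_{i=1}^n \frac{1-t_i^2}{(1-t_i) \prod_{j=1}^m (1-t_iy_j)(1-t_iy_j^{-1})}.
\]
\end{theorem}

\begin{proof}
Suppose that $c_\nu \ne 0$. By Proposition~\ref{prop:anti}, no reflection in $W_\Psi$ fixes $\nu$. So the absolute values of its first $n$ coordinates are distinct positive integers, and those of its last $m$ coordinates are distinct positive elements of $\frac12+\bZ$. Comparing with \eqref{eqn:shifted}, we get $|\nu|^2 \ge |\zeta+\rho|^2$, with equality only if $\nu \in W_\Psi(\zeta+\rho)$. Equality does hold, by \eqref{eqn:sphere}. Since $c_{\zeta+\rho}=1$ and $\zeta+\rho = \rho_\Psi$, anti-invariance and \eqref{eqn:denom} give
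\[
F = \sum_{w \in W_\Psi} \det(w)\, \re^{w\rho_\Psi} = D_\Psi.
\]
After dividing by $\re^{\zeta+\rho}$, this reads
\[
\chi_Y \cdot \prod_{\alpha \in \Phi^+} (1-\re^{-\alpha}) = \prod_{\alpha \in \Psi^+} (1-\re^{-\alpha}).
\]
Cancel the common factors in the domain $\bZ[y^{\pm1}][[t]][t_1^{-1},\dots,t_n^{-1}]$. The roots $\eps_i$ and $\eps_i \pm \eta_j$ remain on the left, and the roots $2\eps_i$ remain on the right.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}
(1) Proposition~\ref{prop:sub} makes $Z_{V,E}$ a nonzero quotient of $M$. By Theorem~\ref{thm:char}, each nonzero quotient of $Z_{V,E}$ has the same character as $Z_{V,E}$. The weight spaces are finite-dimensional, so $Z_{V,E}$ is irreducible.

(2) We claim that for all $g \in \bO(V)$,
\begin{equation} \label{eqn:trace}
\sum_\lambda \tr\big(g \mid (Z_{V,E})_\lambda\big)\, t^\lambda = \prod_{i=1}^n \frac{1-t_i^2}{\det(1-t_i g)}.
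\end{equation}
Theorem~\ref{thm:char} gives this on a maximal torus of $\SO(V)$, and hence on $\SO(V)$. We have $\bO(V) = \SO(V) \times \{\pm 1\}$, and $-1 \in \bO(V)$ acts on $\fg_{V,E}$ in the same way as $-1 \in \GL(E)$. So both sides of \eqref{eqn:trace} are unchanged by $(g,t) \mapsto (-g,-t)$, which proves the claim.

As $q$ is an invariant nonzerodivisor of degree $2$, the $i$th factor on the right of \eqref{eqn:trace} is $\sum_d \tr(g \mid A_d) t_i^d$. Thus $(Z_{V,E})_\lambda$ and $A_{\lambda_1} \otimes \cdots \otimes A_{\lambda_n}$ have the same character, and they are isomorphic because $\bO(V)$ is reductive.

(3) The character of a representation of $\Sp\bO(2m|1)$ is its trace on the diagonal elements $(y_1^{\pm1},\dots,y_m^{\pm1};\sigma)$ of $\Sp(2m) \times \bO(1)$, where $\sigma = \pm1$. The identification of character rings matches this with the trace of an element $g \in \bO(V)$ having the same eigenvalues. For such $g$, the right side of \eqref{eqn:trace} is
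\[
\prod_{i=1}^n \frac{1+\sigma t_i}{\prod_{j=1}^m (1-t_iy_j)(1-t_iy_j^{-1})}.
\]
This is the character of $S^\bullet(\bC^{2m} \otimes E) \otimes \bigwedge^\bullet(\bC \otimes E) = S^\bullet(\bC^{2m|1} \otimes E)$.
\end{proof}

\begin{remark}
Taking $g=1$ and all $t_i=t$ in \eqref{eqn:trace} gives the Hilbert series $(1+t)^n/(1-t)^{2mn}$. Taking the coefficient of $t_n^d$ shows that the part of $Z_{V,\bC^n}$ of degree $d$ in $e_n$ is isomorphic to $Z_{V,\bC^{n-1}} \otimes A_d$ under $\bO(V) \times \GL_{n-1}$. So the isomorphisms in (2) can be chosen compatibly by induction on $n$, as required of a \defi{Jacobi--Trudi structure} in \cite[\S 4.1]{SV2}.
\end{remark}

\section{Loose ends} \label{sec:loose}

\subsection{Restriction to $\bO(V) \times \fso(2n)$}

In \cite[\S 6.2]{SV1}, the character of $Z_{V,E}$ is obtained from its decomposition under $\bO(V)$ and the commuting subalgebra
\[
\fk \coloneqq \fso(E^* \oplus E) = \fg_{-2} \oplus \fgl(E) \oplus \fg_2.
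\]
We did not need this decomposition, but it follows quickly from irreducibility. We use Weyl's classical description of traceless tensors (see \cite[\S 19.5]{FH} or \cite{KV}):
\begin{equation} \label{eqn:weyl}
S^\bullet(V \otimes E)/(S^2 E) \cong \bigoplus_\lambda \bS_{[\lambda]}(V) \otimes \bS_\lambda(E).
\end{equation}
Here $\lambda$ runs over the partitions with at most $n$ rows and at most $2m+1$ boxes in the first two columns, $\bS_\lambda$ is the Schur functor, and the $\bS_{[\lambda]}(V)$ are pairwise non-isomorphic, self-dual, irreducible representations of $\bO(V)$.

\begin{corollary}
With $\lambda$ as above, let $L_\lambda$ be the irreducible $\fk$-module of highest weight $(\frac12-m-\lambda_n, \dots, \frac12-m-\lambda_1)$. Then, under $\bO(V) \times \fk$,
\[
Z_{V,E} \cong \bigoplus_\lambda \bS_{[\lambda]}(V) \otimes L_\lambda.
\]
\end{corollary}

\begin{proof}
Write $Z = Z_{V,E}$. The quotient $Z/\fg_2 Z$ is the left side of \eqref{eqn:weyl}. By the graded Nakayama lemma, $Z = \bigoplus_\lambda \bS_{[\lambda]}(V) \otimes N_\lambda$, where the $\fk$-module $N_\lambda$ is generated by its lowest degree piece $N_\lambda^\circ \cong \bS_\lambda(E)$. So $N_\lambda$ is a highest weight module of the stated weight, and we must show that it is irreducible.

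Let $\theta$ be the involution of $\fg$ induced by exchanging $e_i$ with $f_i$ and fixing $V$. Let $\fg$ act on the graded dual $Z^\vee$ by $(X\varphi)(z) = -\varphi(\theta(X)z)$. This module is irreducible because $Z$ is, and its degree $0$ piece is isomorphic to $\bC\one$ as a $\fp$-module. Since $M$ has a unique irreducible quotient, $Z^\vee \cong Z$. This isomorphism preserves degrees and commutes with $\fso(V)$, so it commutes with $\bO(V)$.

The subspace of $Z^\vee$ killed by $\fg_{-2}$ is the graded dual of $Z/\fg_2Z$. By \eqref{eqn:weyl}, the subspace of $N_\lambda$ killed by $\fg_{-2}$ therefore has dimension $\dim \bS_\lambda(E)$, and so it equals $N_\lambda^\circ$. A nonzero submodule of $N_\lambda$ is graded, and $\fg_{-2}$ kills its lowest degree piece. So the submodule meets the irreducible $\fgl(E)$-module $N_\lambda^\circ$, and hence is all of $N_\lambda$.
\end{proof}

\subsection{Even-dimensional quadrics}

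The theorem fails in type D, as noted in \cite{SV1}, and our argument shows where parity enters. The calculation in Proposition~\ref{prop:sub} works for any $V$ once $m-\frac12$ is replaced by $\frac12\dim V - 1$. When $\dim V$ is even, however, $V$ has no zero weight vector $u_0$ and $\eps_1$ is not a root. The Weyl denominator then has no factor $1-t_1$, and the proof of Proposition~\ref{prop:anti} does not produce the reflection $s$.

\end{document}
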